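\documentclass[notitlepage]{scrartcl}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Bin}{\mathrm{Bin}}

\title{A Short Proof for Supercritical Site Percolation on Regular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Diskin, Krivelevich and Markbreit showed that on a $d$-regular graph of growing degree, with weak global expansion and strong expansion of small sets, site percolation with $p=\frac{1+\epsilon}{d}$ typically leaves one giant component and otherwise only components of logarithmic size. We give a short proof. A single supermartingale inequality for the closed neighborhood of a component yields the gap in the component sizes, the presence of a large component near every vertex, and the lower bound on the order of the giant. We also show by an example that the asymptotic formula for this order, as originally stated, needs a small additional error term, and we prove the formula with this term.
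\end{abstract}

\section{Introduction and Main Results}\label{intro}

Let $G=(V,E)$ be a $d$-regular graph on $n$ vertices, and let $V_p$ be a random set containing each vertex independently with probability $p$. \textit{Site percolation} is the study of the induced subgraph $G[V_p]$. In \textit{bond percolation}, the edges are sampled instead.

Erd\H os and R\'enyi \cite{ER} proved that supercritical bond percolation on the complete graph \textbf{whp}\footnote{An event holds with high probability if its probability is $1-o(1)$. All asymptotic notation refers to $n\to\infty$, with $\epsilon$ and the other constants fixed.} produces one giant component, while every other component has $O(\log n)$ vertices. The same holds for the hypercube \cite{AKS,BKL92} (see \cite{K23} for a short proof). Diskin and Krivelevich \cite{DK1,DK2} derived this behavior from expansion assumptions alone. For site percolation, the hypercube was treated in \cite{BKL94,DKcube} and pseudo-random graphs in \cite{K16,DKpseudo}. The general theorem for graphs of growing degree is due to Diskin, Krivelevich and Markbreit \cite[Theorem 1]{DKM}, and our aim is to give it a simpler proof.

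For $c>1$, let $y(c)\in(0,1)$ be the root of $y=1-e^{-cy}$. This is the survival probability of a Galton-Watson process with Poisson$(c)$ offspring. As in \cite{DKM}, let $x=x(p)$ be the probability that site percolation on the infinite $d$-regular tree puts a given vertex in an infinite component. For $p=\frac{1+\epsilon}{d}$ and $d\to\infty$, it is standard that
\begin{equation}\label{eq:x}
x=(1+o(1))\,p\,y(1+\epsilon).
\end{equation}

\begin{theorem}\label{main}
Fix $c_1,c_2>0$, $0<\alpha\le1$ and a sufficiently small $\epsilon>0$, and put $c_3=\frac{31}{c_2\epsilon^2}$ and $C=3+\frac{16}{\alpha}$. Let $d=d(n)\to\infty$ and $0\le\eta=\eta(n)\le\frac{\epsilon^2}{1000}$. Suppose that $G=(V,E)$ is a $d$-regular $n$-vertex graph in which all $U\subseteq V$ obey:
\begin{enumerate}[(P\arabic*)]
\item $e(U,U^c)\ge c_1|U|$ whenever $|U|\le n/2$;\label{P1}
\item $|N(U)|\ge c_2d^\alpha|U|$ whenever $|U|\le c_3d^{1-\alpha}\log n$;\label{P2}
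\item $e(U,U^c)\ge(1-\eta)d|U|$ whenever $|U|\le d^6\log^Cn$.\label{P3}
\end{enumerate}
Let $p=\frac{1+\epsilon}{d}$. Then \textbf{whp} the largest component $L_1$ of $G[V_p]$ satisfies
\begin{equation}\label{eq:size}
\left(1-\frac{2\eta}{\epsilon}-o(1)\right)xn\le|L_1|\le(1+o(1))xn,
\end{equation}
and no other component has more than $\frac{100}{\epsilon^2}\log n$ vertices.
\end{theorem}

Let us compare this with \cite[Theorem 1]{DKM}. That theorem assumes \ref{P1}, \ref{P2}, and \ref{P3} with $\eta=\epsilon^2/1000$ for sets of size up to $4d^{4/\alpha+2}\log^Cn$. Since $4/\alpha+2\ge6$, Theorem~\ref{main} applies under those assumptions, and it gives the same uniqueness statement and the same bound on the other components.

There is one difference in the conclusion: \cite{DKM} states that $|L_1|=(1+o(1))xn$. Our estimate \eqref{eq:size} gives this whenever $\eta=o(1)$, for instance for the hypercube (see Claim~\ref{harper}). In general it leaves a relative error of at most $\epsilon/500+o(1)$. Thus we obtain the original statement in full if its $o(1)$ is allowed to include a term that vanishes as $\epsilon\to0$. Read literally, with $\epsilon$ fixed, the original formula is false, so an additional error term cannot be avoided.

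\begin{theorem}\label{example}
For every sufficiently small $\epsilon>0$ there are $\kappa>0$ and a sequence of $d$-regular $n$-vertex graphs with $d\to\infty$ such that the following holds. For any fixed $0<\alpha\le1$, $c_3$ and $C$, and for large $n$, the graphs satisfy \ref{P1} with $c_1=1$, \ref{P2} with $c_2=1/4$, and \ref{P3} with $\eta=\epsilon^2/1000$, even for sets of size up to $4d^{4/\alpha+2}\log^Cn$. Yet for $p=\frac{1+\epsilon}{d}$, \textbf{whp} $|L_1|\le(1-\kappa)xn$.
\end{theorem}

\paragraph{What is simpler.}
The central difficulty is that \ref{P3} controls edges, whereas a component in site percolation grows through new vertices. In \cite[Lemma 2.4]{DKM} this is overcome by labeling vertices as good or bad, bounding the number of bad ones, and splitting the duration of a search into three ranges, each with its own tail estimate. We instead measure a component by its closed neighborhood $R$. The expected increments of the search, added up along the way, are always at least $p\cdot e(R,R^c)$. Hence \ref{P3} need only be applied to the final set, and Markov's inequality does the rest (Lemma~\ref{key}).

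The resulting bound is sharp enough to give the lower bound in \eqref{eq:size}. We therefore need no coupling with a branching process from below, and no second gap statement. The bound also allows unequal probabilities, so we can sprinkle one vertex at a time. It is then immediate that sprinkling creates no new large component, which in \cite[Lemma 3.8]{DKM} requires a separate two-phase search. All values of $\alpha$ are handled together.

\paragraph{What is borrowed.}
We merge large components by the sprinkling argument of Ajtai, Koml\'os and Szemer\'edi \cite{AKS}, after locating them in small balls as in \cite{DK1,DKM}. Following a gap in the component sizes along a graph process goes back to Bollob\'as \cite{B84}. Analyzing a search through a random walk or a martingale is classical, see \cite{Karp,NP}. The effect of cliques on site percolation, which underlies Theorem~\ref{example}, was observed by Sivakoff \cite{Siv} for the Hamming torus.

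\medskip
Section~\ref{pre} contains the notation, two standard facts and the key inequality. Theorems~\ref{main} and~\ref{example} are proved in Sections~\ref{Pmain} and~\ref{Pexample}, and Section~\ref{discussion} contains some final remarks. No result of \cite{DKM} is used.

\section{Preliminaries}\label{pre}

For $U\subseteq V$, we write $e(U,U^c)$ for the number of edges leaving $U$, $N(U)$ for the set of vertices outside $U$ with a neighbor in $U$, and $N[U]=U\cup N(U)$. The ball of radius $r$ around $v$ is $B(v,r)$. Neighborhoods and distances are always taken in $G$. We identify components with their vertex sets, and $\log$ is the natural logarithm.

\subsection{The Exploration Process}

Let $S\subseteq V$ be a set, whose vertices we call \textit{open}. Put $R(v)=N[H]$ if $v$ lies in a component $H$ of $G[S]$, and $R(v)=\{v\}$ if $v\notin S$. For $A\subseteq V$, put
\[
R(A)=\bigcup_{v\in A}R(v)\supseteq A.
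\]
This set can be found as follows. Start with $R_0=A$. At step $i\ge1$, let $v_i$ be the first vertex of $R_{i-1}$, in some fixed order, that has not been queried, and query whether it is open. If it is, let $R_i=R_{i-1}\cup N(v_i)$; otherwise let $R_i=R_{i-1}$. Stop when all vertices of the current set have been queried. The final set is $R(A)$, and the number of steps is $|R(A)|$.

\subsection{Auxiliary Facts}

We use the following case of the Efron-Stein inequality \cite{Steele}.

\begin{claim}\label{ES}
If adding one vertex to $S\subseteq V$ never changes $f(S)$ by more than $D$, then $\mathrm{Var}(f(V_p))\le npD^2$.
\end{claim}

Next, let $g(c)=c\,y(c)$, the positive root $\lambda$ of $\lambda=c(1-e^{-\lambda})$. The function $g$ is the inverse of the analytic function $\lambda/(1-e^{-\lambda})=1+\lambda/2+\cdots$. Thus $g(c)\to0$ and $g'(c)\to2$ as $c\downarrow1$. By the mean value theorem, for small $\epsilon$ and $0\le\eta\le\epsilon^2/1000$,
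\begin{equation}\label{eq:g}
g\big((1-\eta)(1+\epsilon)\big)\ge\left(1-\frac{2\eta}{\epsilon}\right)g(1+\epsilon).
\end{equation}

\subsection{The Key Inequality}

\begin{lemma}\label{key}
Let $G$ be a $d$-regular graph with $e(U,U^c)\ge(1-\eta)d|U|$ whenever $|U|\le T$. Let the vertices be open independently, each with probability at least $q$. Suppose that $\lambda>0$ satisfies
\[
\psi:=(1-\eta)dq(1-e^{-\lambda})-\lambda\ge0.
\]
Then for all $A\subseteq V$ and $s\ge0$,
\[
\PP\big(s\le|R(A)|\le T\big)\le\exp\left(-\frac{\lambda|A|+\psi s}{d}\right).
\]
\end{lemma}

\begin{proof}
Explore $R=R(A)$. Let $X_i$ be the indicator that $v_i$ is open, and let $w_i=|N(v_i)\setminus R_{i-1}|/d\in[0,1]$. For $|R|<i\le n$, set $w_i=X_i=0$. Step $i$ adds $dw_iX_i$ vertices. Also, each vertex of $R$ is queried once, and $R_{i-1}\subseteq R$. Therefore
\begin{equation}\label{eq:sums}
\sum_iw_iX_i=\frac{|R|-|A|}{d},\qquad\sum_iw_i\ge\frac{e(R,R^c)}{d}.
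\end{equation}
Put $\theta=q(1-e^{-\lambda})$. The weight $w_i$ is determined by $X_1,\dots,X_{i-1}$, and $1-e^{-\lambda w_i}\ge w_i(1-e^{-\lambda})$ by concavity. Hence
\[
\EE\left[e^{-\lambda w_iX_i}\mid X_1,\dots,X_{i-1}\right]\le1-q(1-e^{-\lambda w_i})\le e^{-\theta w_i}.
\]
Consequently, $Z=\exp\left(\theta\sum_iw_i-\lambda\sum_iw_iX_i\right)$ has $\EE[Z]\le1$. If $s\le|R|\le T$, then \eqref{eq:sums} and the expansion of $R$ give
\[
\log Z\ge\theta(1-\eta)|R|-\lambda\frac{|R|-|A|}{d}=\frac{\lambda|A|+\psi|R|}{d}\ge\frac{\lambda|A|+\psi s}{d}.
\]
The lemma follows from Markov's inequality.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{Pmain}

Let $G$ be as in Theorem~\ref{main}, with $V=\{1,\dots,n\}$ and $n$ large. Set
\[
t=\left\lceil\frac{30}{\epsilon^2}d\log n\right\rceil,\qquad T=d^6\log^Cn,\qquad K=\frac{100}{\epsilon^2}\log n.
\]
Then $t^2\le T<n$, where the second inequality holds since $U=V$ cannot satisfy the inequality in \ref{P3}. Call a component $H$ \textit{large} if $|N[H]|\ge t$, and \textit{small} otherwise.

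Let $p_1=\frac{1+\epsilon/2}{d}$ and define $p_2$ by $(1-p_1)(1-p_2)=1-p$, so that $p_2\ge\frac{\epsilon}{2d}$. We realize $V_p$ as the union of independent sets $V_{p_1}$ and $V_{p_2}$, and add the vertices of $V_{p_2}$ one at a time:
\[
G_i=G\big[V_{p_1}\cup(V_{p_2}\cap\{1,\dots,i\})\big],\qquad0\le i\le n.
\]
Thus $G_0=G[V_{p_1}]$ and $G_n=G[V_p]$. We first show that every large component of $G_n$ contains a large component of $G_0$. We then show that the large components of $G_0$ all merge. Finally, we count the vertices in large components.

\subsection{A gap that persists while sprinkling}

In each $G_i$ the vertices are present independently, with probability at least $p_1$. Apply Lemma~\ref{key} with $q=p_1$ and $\lambda=\epsilon/2$. Since $1-e^{-\lambda}\ge\lambda(1-\lambda/2)$, we have
\[
\psi\ge\frac\epsilon2\left((1-\eta)\left(1+\frac\epsilon2\right)\left(1-\frac\epsilon4\right)-1\right)\ge\frac{\epsilon^2}{10}.
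\]
So in each $G_i$, and for each $A\subseteq V$,
\begin{equation}\label{eq:gap}
\PP\big(t\le|R(A)|\le T\big)\le e^{-\psi t/d}\le n^{-3}.
\end{equation}

\begin{lemma}\label{gap}
\textbf{Whp}, every large component $H$ of each of $G_0,\dots,G_n$ has $|N[H]|>T$, and every large component of $G_n$ contains a large component of $G_0$.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{eq:gap} and a union bound over the $n(n+1)$ choices of $i$ and $A=\{v\}$. Assume that it holds. A component $H$ of $G_i$ that is not a component of $G_{i-1}$ consists of the vertex $i$ and at most $d$ components of $G_{i-1}$. If these are all small, then $|N[H]|\le d+1+dt\le T$, so $H$ is small too. Hence every large component of $G_i$ contains one of $G_{i-1}$, and the second assertion follows by induction.
\end{proof}

\begin{lemma}\label{small}
\textbf{Whp}, every small component of $G_n$ has at most $K$ vertices, and $|N[v]\cap V_p|\le K$ for all $v\in V$.
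\end{lemma}

\begin{proof}
If $v$ lies in a small component, the exploration from $v$ finds all of it within $t$ queries. Likewise, $N[v]\cap V_p$ is found by $d+1\le t$ queries. As $pt\le K/2$, the probability that either assertion fails is at most
\[
2n\,\PP(\Bin(t,p)>K)\le2n\cdot2^{-K}(1+p)^t\le2n\left(\sqrt e/2\right)^K=o(1).\qedhere
\]
\end{proof}

\subsection{Large components merge}

Let $r=2+\left\lfloor\frac4\alpha\log_d\log n\right\rfloor$, so that
\begin{equation}\label{eq:r}
d^{\,r-2}\le\log^{4/\alpha}n\le d^{\,r-1}.
\end{equation}

\begin{lemma}\label{dense}
\textbf{Whp}, every ball $B(v,r)$ meets a large component of $G_0$.
\end{lemma}

\begin{proof}
Every $U\subseteq V$ has $|N[U]|\ge\min\{t,d^{\alpha/2}|U|\}$. For $|U|\le c_3d^{1-\alpha}\log n$ this follows from \ref{P2}, as $c_2d^\alpha\ge d^{\alpha/2}$. For larger $U$, apply \ref{P2} to a subset of size $\lfloor c_3d^{1-\alpha}\log n\rfloor$ and recall that $c_2c_3=31/\epsilon^2$. Iterating from $|B(v,1)|>d$ and using \eqref{eq:r}, we get $|B(v,r)|\ge\min\{t,d\log^2n\}=t$.

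For each $v$, fix $A_v\subseteq B(v,r)$ of size $t$. Since $R(A_v)\supseteq A_v$, inequality \eqref{eq:gap} shows that \textbf{whp}, in $G_0$, we have $|R(A_v)|>T\ge t^2$ for all $v$. Then some $u\in A_v$ has $|R(u)|>t$, and so lies in a large component.
\end{proof}

\begin{lemma}\label{merge}
\textbf{Whp}, all large components of $G_0$ lie in one component of $G_n$.
\end{lemma}

\begin{proof}
Condition on $V_{p_1}$. By Lemmas~\ref{gap}--\ref{dense}, we may assume that each large component $H$ of $G_0$ has $|N[H]|>T$, that no vertex lies in more than $K$ of these sets $N[H]$, and that every vertex is within distance $r$ of a large component.

Split the large components into two nonempty families, with unions $W_1$ and $W_2$, where the smaller family has $j$ members. We bound the probability that $G_n$ has no path from $W_1$ to $W_2$.

For $a=1,2$, let $U_a$ be the set of vertices within distance $r$ of $W_a$. Then $U_1\cup U_2=V$ and $|U_a|\ge|N[W_a]|\ge jT/K$. Dividing $U_1\cap U_2$ as evenly as possible, we obtain a partition $V=U_1'\cup U_2'$ with $U_a'\subseteq U_a$ and $|U_a'|\ge jT/(3K)$. By \ref{P1}, there are at least $c_1jT/(3K)$ edges $u_1u_2$ with $u_1\in U_1'$ and $u_2\in U_2'$.

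For each such edge, take shortest paths from $u_1$ to $W_1$ and from $u_2$ to $W_2$, and delete the last vertex of each. Call the set of remaining vertices the \textit{connector} of the edge. It has at most $2r$ vertices, and if it is contained in $V_{p_2}$, then $W_1$ and $W_2$ are joined in $G_n$. A vertex $z$ can belong to the connector only if the edge meets $B(z,r-1)$, and there are at most $2d^r$ such edges. We can thus greedily choose at least a $\frac{1}{4rd^r}$ fraction of the edges so that their connectors are pairwise disjoint. By independence, the probability that $W_1$ and $W_2$ are not joined is at most
\begin{equation}\label{eq:split}
\exp\left(-\frac{c_1jT}{3K}\cdot\frac{p_2^{2r}}{4rd^r}\right).
\end{equation}
Using $r\le2^r$, $8/\epsilon^2\le d$ and \eqref{eq:r}, we have
\[
rd^rp_2^{-2r}\le\left(\frac{8d^3}{\epsilon^2}\right)^r\le\left(\frac{8d^3}{\epsilon^2}\right)^2d^{\,4(r-2)}=O\left(d^6\log^{16/\alpha}n\right).
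\]
As $T/K=\Theta(d^6\log^{2+16/\alpha}n)$, the bound \eqref{eq:split} is $\exp(-\Omega(j\log^2n))\le n^{-2j}$. There are at most $n^j$ splits for each $j$, and $\sum_{j\ge1}n^{-j}=o(1)$. So \textbf{whp} the two sides of every split are joined, which proves the lemma.
\end{proof}

\subsection{The order of the giant}

Let $Y$ be the number of vertices in large components of $G[V_p]$.

\begin{lemma}\label{count}
We have $\left(1-\frac{2\eta}{\epsilon}-o(1)\right)xn\le\EE[Y]\le(1+o(1))xn$, and \textbf{whp} $Y=(1+o(1))\EE[Y]$.
\end{lemma}

\begin{proof}
Fix $v\in V$. Apply Lemma~\ref{key} with $q=p$, $A=\{v\}$, $s=0$ and $\lambda=g((1-\eta)(1+\epsilon))$, for which $\psi=0$. It shows that $v$ lies in a large component with probability at least $1-e^{-\lambda/d}=(1-o(1))\lambda/d$. By \eqref{eq:x}, $x=(1+o(1))g(1+\epsilon)/d$, so the lower bound follows from \eqref{eq:g}.

A large component has at least $t/(d+1)\ge\log n$ vertices. Given that $v$ is open, the size of its component is stochastically dominated by that of a Galton-Watson tree with $\Bin(d,p)$ offspring. For fixed $\ell$, the probability that this tree has at least $\ell$ vertices converges to the corresponding probability for Poisson$(1+\epsilon)$ offspring, and the latter tends to $y(1+\epsilon)$ as $\ell\to\infty$. Thus $\EE[Y]\le(y(1+\epsilon)+o(1))pn=(1+o(1))xn$.

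Opening one vertex changes $Y$ by at most $1+d(t-1)\le dt$, since the vertex is adjacent to at most $d$ small components. By Claim~\ref{ES} and $n>T$,
\[
\mathrm{Var}(Y)\le np(dt)^2=O(nd^3\log^2n)=o(n^2/d^2).
\]
Since $\EE[Y]=\Theta(n/d)$, Chebyshev's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemmas~\ref{gap}, \ref{dense} and~\ref{merge}, \textbf{whp} $G[V_p]$ has exactly one large component. Its order is then $Y$, which satisfies \eqref{eq:size} by Lemma~\ref{count}. By Lemma~\ref{small}, every other component has at most $K$ vertices.
\end{proof}

\section{Proof of Theorem~\ref{example}}\label{Pexample}

This section is not needed for Theorem~\ref{main}. We use Harper's two isoperimetric theorems for the hypercube $Q^h$.

\begin{claim}\label{harper}
Every nonempty set $U$ of vertices of $Q^h$ has $e(U,U^c)\ge(h-\log_2|U|)|U|$. If $|U|\le\binom h2$, then also $|N(U)|\ge\frac{h-5}{3}|U|$.
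\end{claim}

\begin{proof}
The first assertion is the edge-isoperimetric inequality \cite{H64}. By \cite{H66}, among sets of a given size, $|N[U]|$ is minimized by a set consisting of all vectors of weight less than some $w$ and some vectors of weight $w$. If $|U|\le\binom h2$, all vectors in this set have weight at most $2$. Each of them has at least $h-2$ heavier neighbors, and each such neighbor has at most $3$ lighter neighbors. Hence $|N[U]|\ge\frac{h-2}{3}|U|$.
\end{proof}

\subsection{The Construction}

Let $M=\lceil2000/\epsilon^2\rceil$, let $m\to\infty$ through powers of $2$, and let $k=Mm$. Let $G$ be the Cartesian product of the clique $K_m$ and the hypercube $Q^k$. Each vertex has $m-1$ \textit{clique neighbors} and $k$ \textit{cube neighbors}, so $d=k+m-1$.

The graph $G$ contains a spanning copy of $Q^h$, where $h=k+\log_2m$. Note that $(1-1/M)d\le h\le d$ and $\log n\le d$. The first part of Claim~\ref{harper} gives \ref{P1} with $c_1=1$. For sets of size polynomial in $d$, it gives
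\[
e(U,U^c)\ge\left(1-\frac1M-o(1)\right)d|U|\ge\left(1-\frac{\epsilon^2}{1000}\right)d|U|,
\]
which is \ref{P3} in the required range. Since $c_3d^{1-\alpha}\log n=o(h^2)$, the second part gives \ref{P2} with $c_2=1/4$.

\subsection{The giant is smaller than $xn$}

Run a breadth-first search from an open vertex $v$. When a vertex is processed, all its unqueried neighbors are queried, and the open ones become its children. If a vertex is a clique neighbor of its parent, then its whole clique has already been queried when it is processed. So the search tree is dominated by a two-type Galton-Watson tree with a root of type 1. In this tree every vertex has $\Bin(k,p)$ children of type 1, and a vertex of type 1 has, independently, a further $\Bin(m-1,p)$ children of type 2.

Put $c=1+\epsilon$ and $\beta=1/(M+1)$. The two offspring distributions converge to Poisson distributions with means $c(1-\beta)$ and $c\beta$. Let $a$ and $b$ be the survival probabilities of the limit process, started from types 1 and 2 respectively. Conditioning on the first generation gives
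\[
a=1-e^{-c((1-\beta)a+\beta b)},\qquad b=1-e^{-c(1-\beta)a}.
\]
If $a>0$, these equations give $0<b<a$, and hence $a<1-e^{-ca}$. In either case, $a<y(c)$.

As in the proof of Lemma~\ref{count}, the domination yields $\EE[Y]\le(a+o(1))pn$. By Section~\ref{Pmain} and \eqref{eq:x}, \textbf{whp}
\[
|L_1|=Y\le\left(\frac{a}{y(c)}+o(1)\right)xn.
\]
Since $a/y(c)<1$ depends only on $\epsilon$, Theorem~\ref{example} follows.\qed

\section{Concluding Remarks}\label{discussion}

The step of \cite{DKM} that fails for the graphs of Section~\ref{Pexample} is in the proof of Lemma 3.9 there. The search is compared from below with a branching process with $\Bin(d-\sqrt d,p)$ offspring. This discounts the neighbors already found to be open, but those already found to be closed are unavailable as well, and they can form a constant fraction of a neighborhood. The weights $w_i$ in Lemma~\ref{key} account for both kinds.

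The lower bound in Lemma~\ref{count} only needs Lemma~\ref{key} with $t$ in place of $T$. Hence, under the assumptions of Theorem~\ref{main}, the formula $|L_1|=(1+o(1))xn$ holds \textbf{whp} as soon as $e(U,U^c)\ge(1-o(1))d|U|$ for all sets of size at most $t=O(d\log n)$.

Finally, it is conjectured in \cite{DKM} that for $\alpha=1$, edge expansion of sets of size up to $O(d^2\log n)$ suffices. We do not settle this. In our proof, \ref{P2} enters only in Lemma~\ref{dense}, and the exponent $6$ comes from the cost of the connectors in Lemma~\ref{merge}.

\end{document}
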